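\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\H{\mathbb{H}}
\def\Z{\mathbb{Z}}
\def\S{\mathbb{S}}
\def\Cl{\mathrm{Cl}}
\def\Pin{\mathrm{Pin}}
\def\Spin{\mathrm{Spin}}
\def\O{\mathrm{O}}
\def\SO{\mathrm{SO}}
\def\GL{\mathrm{GL}}
\def\End{\mathrm{End}}
\def\Ad{\mathrm{Ad}}
\def\tAd{\widetilde{\mathrm{Ad}}}
\def\L{\mathrm{L}}
\def\cL{\mathcal{L}}
\def\id{\mathrm{id}}
\def\w{\mathrm{w}}

\begin{document}

\title{A short proof of the classification of real pinor bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,g)$ be a connected pseudo-Riemannian manifold whose metric has signature $(p,q)$. Lazaroiu and Shahbazi proved that bundles of real Clifford modules on $(M,g)$ are equivalent to real Lipschitz structures, determined the Lipschitz groups of the irreducible modules, and found the Stiefel--Whitney conditions under which a bundle of irreducible modules exists. We give a short proof of these results. For $p-q\not\equiv 5 \pmod 8$, we add a definite space $W$ of dimension at most three which brings $p-q$ to $1$ modulo $8$. The spinor module of the sum stays irreducible over the original Clifford algebra, and its reduced Lipschitz group is the stabilizer of $W$ in the spin group of the sum. The remaining residue needs only a small change. The five existence criteria thereby become one: the sum of $TM$ with an auxiliary definite bundle must be spin.
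\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A spin structure on a pseudo-Riemannian manifold $(M,g)$ produces a bundle of irreducible real Clifford modules, but such bundles also exist on many manifolds which are not spin. Lazaroiu and Shahbazi \cite{LS} determined exactly when they exist, in every signature $(p,q)$. Their theorem has three parts:
\begin{enumerate}
\item Bundles of real Clifford modules with a given fiber are equivalent to lifts of the frame bundle to the \emph{Lipschitz group} of that fiber.
\item For an irreducible fiber, the Lipschitz group is $\R_{>0}\times\Lambda$, where $\Lambda$ is listed in Table \ref{table:main}.
\item Existence of a lift to $\Lambda$ amounts to explicit conditions on Stiefel--Whitney classes.
\end{enumerate}
The first part is formal. The original proof of the other two goes through five families of signatures. It uses extended Clifford groups, twisting elements, several auxiliary representations and the classification of admissible pairings of spinors. It then treats an obstruction problem for each family, one of which is solved in the separate paper \cite{LS2}.

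Our proof rests on one observation. Let $V$ be a quadratic space of signature $(p,q)$. Unless $p-q\equiv_8 5$, we can add a definite space $W$ of dimension at most three so that the even Clifford algebra of $V\oplus W$ is a full real matrix algebra $\End(S_0)$. A look at the Clifford monomials shows that the commutant of $V$ in this algebra is the even Clifford algebra of $W$, which is $\R$, $\C$ or $\H$. Hence $S_0$ is irreducible over $\Cl(V)$, and it follows in a few lines that the Lipschitz group is, up to positive scalars, the stabilizer of $W$ in $\Spin(V\oplus W)$. A lift to this stabilizer is an ordinary spin structure on $TM\oplus N$, where $N$ has fiber $W$. The case $p-q\equiv_8 5$ leads to the same answer with $N$ oriented of rank three. All the obstructions then come from the Whitney formula.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
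\hline
$p-q \bmod 8$ & $W$ & $\Lambda$ & name in \cite{LS}\\
\hline\hline
$0,\ 2$ & $\R^{1,0},\ \R^{0,1}$ & $\Pin(V)\cdot\Spin(W)$ & $\Pin(V,h)$\\
\hline
$7,\ 3$ & $\R^{2,0},\ \R^{0,2}$ & $\Spin(V)\cdot\Pin(W)$ & $\Spin^o(V,h)$\\
\hline
$6,\ 4$ & $\R^{3,0},\ \R^{0,3}$ & $\Pin(V)\cdot\Spin(W)$ & $\Pin^q(V,h)$\\
\hline
$1$ & $0$ & $\Spin(V)\cdot\Spin(W)$ & $\Spin(V,h)$\\
\hline
$5$ & $\R^{3,0}$, oriented & $\Spin(V)\cdot\Spin(W)$ & $\Spin^q(V,h)$\\
\hline
\end{tabular}
\vskip 0.1in
\caption{The auxiliary space $W$ and the reduced Lipschitz group $\Lambda$. Within each row, residues and spaces are listed in the same order.}
\label{table:main}
\end{table}

The three parts are proved as Theorems \ref{thm:equivalence}, \ref{thm:group} and \ref{thm:obstruction}. No result of \cite{LS} or \cite{LS2} is assumed. We need only textbook facts on Clifford algebras and Stiefel--Whitney classes. One assertion of \cite{LS} needs a correction: discarding the factor $\R_{>0}$ preserves isomorphism classes, but is not an equivalence of groupoids. Theorem \ref{thm:groupoids} gives the exact statement.

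Section \ref{sec:clifford} lists the algebraic facts which we assume. Section \ref{sec:groups} realizes the groups $\Lambda$ as stabilizers, and Section \ref{sec:lipschitz} shows that these stabilizers are the reduced Lipschitz groups. Section \ref{sec:bundles} passes from Clifford modules to principal bundles. Section \ref{sec:spin} proves the criterion for a spin structure in indefinite signature, and Section \ref{sec:elementary} completes the classification. Section \ref{sec:relation} compares the argument with earlier work.

\subsection*{Notations and conventions}

Quadratic spaces are real, finite-dimensional and non-degenerate, and $\R^{r,s}$ has $r$ positive and $s$ negative directions. Throughout, $(V,h)$ has signature $(p,q)$ and dimension $d=p+q>0$. The Clifford relation is $v^2=h(v,v)$, and $\Cl_+$ denotes the even subalgebra. Clifford representations are real, unital, finite-dimensional and non-zero. The \emph{Schur algebra} $\S$ of a representation is its commutant. We write $A\cdot B=(A\times B)/\{\pm(1,1)\}$, and $\equiv_n$ denotes congruence modulo $n$. All group morphisms below are smooth, so the bijective ones are isomorphisms of Lie groups.

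The manifold $(M,g)$ is connected, Hausdorff and paracompact, of signature $(p,q)$. We write $T$ for $T^\ast M$, which the metric identifies with $TM$. Bundles are smooth, and bundle maps cover the identity of $M$.

\section{Real Clifford algebras and their spin groups}
\label{sec:clifford}

In this section, we record the classical facts used later. Let $X$ be a quadratic space of signature $(r,s)$, with orthonormal basis $e_1,\dots,e_n$. The ordered monomials $e_I$, for $I\subset\{1,\dots,n\}$, form a basis of $\Cl(X)$. The group $\Pin(X)$ is generated by $-1$ and the vectors $u$ with $u^2=\pm1$, and $\Spin(X)$ is its even part. For $x\in\Pin(X)$ of parity $|x|\in\{0,1\}$, set:
\[
\Ad_X(x)u=xux^{-1}\quad(u\in X),\qquad \tAd_X(x)=(-1)^{|x|}\Ad_X(x).
\]
The following statements can be found in \cite[Chapter I, Sections 2--5]{LM}, where the opposite sign convention is used.

\begin{enumerate}
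\item[(C1)] The morphism $\tAd_X:\Pin(X)\to\O(X)$ is onto, has kernel $\{\pm1\}$ and sends a unit vector to the reflection along it. In particular, $\det\tAd_X(x)=(-1)^{|x|}$ and $\Ad_X:\Spin(X)\to\SO(X)$ is a double cover.
\item[(C2)] The volume element $\nu_X=e_1\cdots e_n$ commutes with $X$ for odd $n$ and anticommutes with $X$ for even $n$. Its square is $+1$ if $r-s\equiv_4 0,1$ and $-1$ otherwise. An isometry $R$ of $X$ takes $\nu_X$ to $(\det R)\nu_X$.
\item[(C3)] The algebra $\Cl(X)$ is semisimple. If $r-s\not\equiv_4 1$, it has one irreducible representation up to equivalence. If $r-s\equiv_4 1$, it has two, in which $\nu_X$ acts by $+1$ and $-1$ and which are exchanged by $-\id_X$. Each of these two maps $\Cl_+(X)$ isomorphically onto $\End_\S(S_0)$, where $S_0$ is the representation space, $\S=\R$ for $r-s\equiv_8 1$ and $\S\simeq\H$ for $r-s\equiv_8 5$.
\item[(C4)] If $X$ is definite of dimension $0,1,2,3$, then $\Cl_+(X)\simeq\R,\R,\C,\H$ respectively, and $\Spin(X)$ is its group of elements of norm one.
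\end{enumerate}

\section{Enlarged spinor groups as stabilizers}
\label{sec:groups}

In this section, we give a single description of the five groups of Table \ref{table:main}. Let $W$ be the space listed there and let $U=V\oplus W$ be the orthogonal sum. Unless $p-q\equiv_8 5$, the signature $(r,s)$ of $U$ satisfies $r-s\equiv_8 1$.

\begin{definition}
Let $H\subset\SO(U)$ be the stabilizer of $W$, where for $p-q\equiv_8 5$ we also require that the orientation of $W$ be preserved:
\[
H=\begin{cases}
\{R\oplus R'\in\O(V)\times\O(W)\mid \det R=\det R'\} & \text{if } p-q\not\equiv_8 5,\\
\SO(V)\times\SO(W) & \text{if } p-q\equiv_8 5.
\end{cases}
\]
The \emph{spin stabilizer} $\Gamma$ is the preimage of $H$ in $\Spin(U)$.
\end{definition}

By (C4), the groups $\Lambda$ of Table \ref{table:main} are the canonical spinor groups of \cite{LS}. The vector and characteristic representations which are defined there case by case read:
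\[
\lambda[x,y]=(-1)^{|y|}\Ad_V(x),\qquad \mu[x,y]=\Ad_W(y).
\]

\begin{prop}
\label{prop:presentation}
The map $\varphi[x,y]=xy\,\nu_U^{|x|+|y|}$ is an isomorphism $\Lambda\to\Gamma$, and $\varphi[x,y]$ acts on $V$ by $\lambda[x,y]$.
\end{prop}

\begin{proof}
At least one factor of $\Lambda$ is a spin group, so the two factors commute in $\Cl(U)$. The element $\nu_U$ occurs only when $p-q\not\equiv_8 5$, and then it is odd and central with square $1$. Thus $\varphi$ is a morphism into $\Spin(U)$. We have $\varphi[-1,1]=-1$ and:
\[
\Ad_U(\varphi[x,y])=(-1)^{|y|}\Ad_V(x)\oplus(-1)^{|x|}\Ad_W(y)\in H.
\]
It therefore suffices to show that each $R\oplus R'\in H$ has this form, with $x$ and $y$ unique up to sign. If both factors are spin groups, this is (C1). Otherwise the pin factor belongs to the even-dimensional summand, and the other summand has odd dimension. Suppose that the former is $V$, the other case being symmetric. With $\kappa=\det R=\det R'$, the equations become $\tAd_V(x)=\kappa R$ and $\Ad_W(y)=\kappa R'$. Since $\det(\kappa R)=\kappa$ and $\det(\kappa R')=1$, the claim again follows from (C1).
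\end{proof}

For even $d$, set $\sigma=\nu_V^2=(-1)^{(p-q)/2}$. The following standard observation relates the twisted and untwisted pin groups.

\begin{prop}
\label{prop:twisted}
For even $d$, there is an isomorphism $\theta:\Pin(V,-\sigma h)\to\Pin(V,h)$ with $\theta(-1)=-1$ and $\Ad_V\circ\theta=\tAd_V$.
\end{prop}

\begin{proof}
We have $(\nu_Vv)^2=-\sigma h(v,v)$ and $\Ad_V(\nu_V)=-\id_V$. Hence $v\mapsto\nu_Vv$ extends to a morphism of algebras, which restricts to a morphism $\theta$ with the two stated properties. Since $d$ is even, $\det\Ad_V(x)=(-1)^{|x|}$, so $\Ad_V$ has kernel $\{\pm1\}$ on $\Pin(V,h)$. By (C1), $\theta$ is bijective.
\end{proof}

\section{Lipschitz groups of irreducible representations}
\label{sec:lipschitz}

In this section, we carry out the main step of the proof, which identifies the reduced Lipschitz group with $\Gamma$.

\subsection{Lipschitz groups}

Let $\eta:\Cl(V)\to\End(S_0)$ be a representation. If $\eta(v)=0$, then $2h(v,v')\id=\eta(vv'+v'v)=0$ for all $v'\in V$, so $v=0$. Thus $\eta$ is injective on $V$, which means that the \emph{weak faithfulness} assumed in \cite{LS} holds automatically.

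\begin{definition}
The \emph{Lipschitz group} and the \emph{reduced Lipschitz group} of $\eta$ are the closed subgroups:
\[
\L=\{a\in\GL(S_0)\mid a\,\eta(V)\,a^{-1}=\eta(V)\},\qquad \cL=\{a\in\L\mid |\det a|=1\}.
\]
The \emph{vector representation} $\Ad_0:\L\to\O(V)$ is defined by:
\begin{equation}
\label{eq:Ad0}
a\,\eta(v)\,a^{-1}=\eta(\Ad_0(a)v).
\end{equation}
\end{definition}

Squaring \eqref{eq:Ad0} shows that $\Ad_0(a)$ is indeed an isometry. The kernel of $\Ad_0$ is $\S^\times$.

An \emph{unbased isomorphism} from $\eta$ to $\eta':\Cl(V')\to\End(S_0')$ is a pair $(r,f)$, where $r:V\to V'$ is an invertible isometry, $f:S_0\to S_0'$ is a linear isomorphism and $f\eta(v)=\eta'(rv)f$ for all $v\in V$. By (C3), any two irreducible representations of $\Cl(V)$ are related by such a pair with $r=\pm\id_V$. Conjugation by $f$ then identifies their Lipschitz groups and their vector representations. We may therefore work with whichever irreducible representation is convenient.

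\subsection{The irreducible case}

\begin{prop}
\label{prop:model}
There exist an irreducible representation $\eta$ of $\Cl(V)$ and an injective morphism $\iota:\Gamma\to\cL$ such that:
\[
\Ad_0(\iota(z))=\Ad_U(z)|_V\quad(z\in\Gamma),\qquad \S^\times=\R_{>0}\,\iota(\Spin(W)).
\]
\end{prop}

\begin{proof}
Suppose that $p-q\not\equiv_8 5$. By (C3), there is a representation $\hat\eta$ of $\Cl(U)$ with $\hat\eta(\nu_U)=\id$ which maps $\Cl_+(U)$ isomorphically onto $\End(S_0)$. Let $\eta$ and $\iota$ be its restrictions to $\Cl(V)$ and to $\Gamma$. Then $\iota$ is injective, takes values in $\L$ and satisfies the first identity. It takes values in $\cL$ because each $\iota(z)$ is a product of operators with square $\pm\id$.

Choose an orthonormal basis of $U$ made of bases of $V$ and $W$. The operators $\hat\eta(e_I)$ with $|I|$ even form a basis of $\End(S_0)$, and for such $I$:
\begin{equation}
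\label{eq:monomials}
e_i\,e_I\,e_i^{-1}=\begin{cases}-e_I&\text{if } i\in I,\\ +e_I&\text{if } i\notin I.\end{cases}
\end{equation}
So an operator commutes with $\eta(V)$ exactly when its expansion involves no basis vector of $V$. That is, $\S=\hat\eta(\Cl_+(W))$. By (C4), the second identity holds and $\S$ is a division algebra. A semisimple module whose commutant is a division algebra is irreducible, so $\eta$ is irreducible.

Suppose that $p-q\equiv_8 5$, so that $\Gamma=\Spin(V)\cdot\Spin(W)$. Take any irreducible $\eta$. By (C3) and (C4), there is an isomorphism of algebras $j:\Cl_+(W)\to\S$. Set $\iota(xy)=\eta(x)j(y)$. Both identities are then immediate. We have $|\det\eta(x)|=1$ as before, and $|\det j(y)|=1$ since $\Spin(W)$ is compact. Finally, $\iota(xy)=\id$ forces $\Ad_V(x)=\id_V$, hence $x=y=\pm1$ and $xy=1$.
\end{proof}

\begin{thm}
\label{thm:group}
For every irreducible representation of $\Cl(V)$, we have:
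\[
\L=\R_{>0}\times\cL,\qquad \cL\simeq\Gamma\simeq\Lambda,
\]
and these isomorphisms identify $\Ad_0$ with $\lambda$.
\end{thm}

\begin{proof}
Take $\eta$ and $\iota$ as in Proposition \ref{prop:model}. We claim that $\L$ and $\iota(\Gamma)$ have the same image in $\O(V)$. If $p-q\not\equiv_4 1$, then $W\neq0$ and $H$ projects onto all of $\O(V)$. If $p-q\equiv_4 1$, then $H$ projects onto $\SO(V)$. In this case $\eta(\nu_V)=\pm\id$, while conjugation by $a\in\L$ multiplies $\eta(\nu_V)$ by $\det\Ad_0(a)$. So $\Ad_0(\L)\subset\SO(V)$, which proves the claim.

It follows that $\L=\iota(\Gamma)\,\S^\times=\R_{>0}\,\iota(\Gamma)$. Applying $|\det|$ shows that the last product is direct and that $\cL=\iota(\Gamma)$. Proposition \ref{prop:presentation} gives the rest.
\end{proof}

\begin{remark}
In \cite{LS}, the reduced group is defined by $|c(a)|=1$, where $a^ta=c(a)\id$ and the transpose refers to a suitable pairing on $S_0$. Since $(\det a)^2=c(a)^{\dim S_0}$, this is our $\cL$. Using the determinant removes the need to construct the pairing.

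The intrinsic meaning of $\mu$ can also be read off. When $\dim W=3$, it is the action of $\cL$ by conjugation on the imaginary part of $\S\simeq\H$. When $\dim W=2$, it is the action on $\hat\eta(W)$. By \eqref{eq:monomials} and $\hat\eta(\nu_U)=\id$, the latter is the space of all operators which anticommute with $\eta(V)$.
\end{remark}

\section{Pinor bundles and their adapted frames}
\label{sec:bundles}

In this section, $\eta$ is arbitrary and need not be irreducible. Let $P$ be the principal $\O(V)$-bundle of isometries $V\to T_m$, for $m\in M$.

\begin{definition}
Given a morphism $G\to\O(V)$, a \emph{$G$-structure} is a principal $G$-bundle $Q$ with an equivariant bundle map $\tau:Q\to P$. Isomorphisms of $G$-structures are isomorphisms of principal bundles which commute with $\tau$. A \emph{real Lipschitz structure} relative to $\eta$ is an $\L$-structure, taken with respect to $\Ad_0$.
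\end{definition}

\begin{definition}
A \emph{real pinor bundle} is a real vector bundle $S\neq0$ with a unital morphism of bundles of algebras $\gamma:\Cl(T)\to\End(S)$. Isomorphisms are vector bundle isomorphisms which commute with $\gamma$. An \emph{adapted frame} at $m$ is an unbased isomorphism $(r,f)$ from $\eta$ to $\gamma_m$. The bundle has \emph{type $\eta$} if it has an adapted frame at every point.
\end{definition}

\begin{prop}
\label{prop:local}
An adapted frame at $m$ extends to a smooth family of adapted frames near $m$. In particular, since $M$ is connected, every real pinor bundle has a type.
\end{prop}

\begin{proof}
Extend $r$ to a local section of $P$, acting also on Clifford algebras, and extend $f$ to any smooth family of linear maps. Average over the finite group $K=\{\pm e_I\}\subset\Cl(V)$:
\[
f'=\frac1{|K|}\sum_{x\in K}\gamma(rx)\,f\,\eta(x)^{-1}.
\]
Then $\gamma(rx)f'=f'\eta(x)$ for all $x\in K$, hence for all $x\in\Cl(V)$. At $m$ we have $f'=f$, so $f'$ is invertible near $m$.
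\end{proof}

\begin{thm}
\label{thm:equivalence}
The groupoid of real pinor bundles of type $\eta$ on $(M,g)$ is equivalent to the groupoid of real Lipschitz structures relative to $\eta$.
\end{thm}

\begin{proof}
By \eqref{eq:Ad0}, the rule $(r,f)a=(r\Ad_0(a),fa)$ is a simply transitive action of $\L$ on the adapted frames at a point. By Proposition \ref{prop:local}, the adapted frames of $S$ thus form a Lipschitz structure $Q(S)$, with $\tau(r,f)=r$. Conversely, a Lipschitz structure gives the pinor bundle $S(Q)=Q\times_\L S_0$ with:
\[
\gamma(\tau(b)v)\,[b,s]=[b,\eta(v)s]\qquad(b\in Q,\ v\in V,\ s\in S_0),
\]
which is well defined by \eqref{eq:Ad0}. Both constructions are functorial. The natural map $S(Q(S))\to S$, $[(r,f),s]\mapsto f(s)$, is fiberwise bijective and commutes with $\gamma$. The natural map $Q\to Q(S(Q))$, $b\mapsto(\tau(b),[b,\cdot\,])$, is equivariant and commutes with $\tau$. So both are isomorphisms, and the two functors are mutually quasi-inverse.
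\end{proof}

\section{Spin structures in arbitrary signature}
\label{sec:spin}

In this section, we prove the only obstruction result which we need. It is due to Karoubi \cite{Karoubi}. A bundle $F$ of quadratic spaces with fiber $X$ splits orthogonally as $F_+\oplus F_-$, where the summands are positive and negative definite and are unique up to isomorphism. A \emph{spin structure} on $F$ is a principal $\Spin(X)$-bundle with an $\Ad_X$-equivariant map to the orthonormal frame bundle of $F$. The image of this map determines an orientation of $F$.

\begin{prop}
\label{prop:spin}
The bundle $F$ admits a spin structure if and only if $\w_1(F)=0$ and $\w_2(F_+)+\w_2(F_-)=0$.
\end{prop}

\begin{proof}
On a good cover, lift the transition functions of $F$ through $\tAd_X$ to functions $x_{ab}$ with values in $\Pin(X)$, and write $x_{ab}x_{bc}=(-1)^{o_{abc}}x_{ac}$. The resulting \v{C}ech class $o(F)\in H^2(M,\Z_2)$ is independent of choices and natural under pullback. It vanishes exactly when the lifts can be chosen to form a cocycle. Lifts of $\SO(X)$-valued functions lie in $\Spin(X)$, so $F$ is spin if and only if $\w_1(F)=0$ and $o(F)=0$.

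Pullback to the flag bundles of $F_\pm$ is injective on $\Z_2$-cohomology (the splitting principle). To compute $o(F)$, we may therefore assume that $F_\pm$ are orthogonal sums of line bundles. The transition functions are then diagonal, with entries $(-1)^{t^i_{ab}}$, where $t^i_{ab}\in\{0,1\}$ represents the first Stiefel--Whitney class of the $i$-th line. Take $x_{ab}=e_1^{t^1_{ab}}\cdots e_n^{t^n_{ab}}$. Reordering the product $x_{ab}x_{bc}$ gives:
\[
o_{abc}=\sum_{i>j}t^i_{ab}t^j_{bc}+\sum_{i:\,e_i^2=-1}t^i_{ab}t^i_{bc}.
\]
The terms are cup products, so $o(F)=\w_2(F)+\w_1(F_-)^2$. When $\w_1(F_+)=\w_1(F_-)$, the Whitney formula turns this into $\w_2(F_+)+\w_2(F_-)$.
\end{proof}

\section{Elementary pinor bundles and their obstructions}
\label{sec:elementary}

In this section, we complete the classification. A real pinor bundle is \emph{elementary} if its fibers are irreducible. Fix an irreducible $\eta$. Then the elementary bundles are exactly those of type $\eta$, and Lipschitz structures relative to $\eta$ are also called elementary.

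\subsection{The groupoids}

\begin{definition}
An \emph{auxiliary bundle} is a bundle $N$ of quadratic spaces on $M$ with fiber $W$, equipped with an orientation if $p-q\equiv_8 5$.
\end{definition}

\begin{thm}
\label{thm:groupoids}
There are equivalences between the groupoids of:
\begin{enumerate}
\item[(a)] elementary real pinor bundles with a smooth positive density on their fibers, which isomorphisms must preserve;
\item[(b)] $\cL$-structures;
\item[(c)] $\Lambda$-structures, taken with respect to $\lambda$;
\item[(d)] pairs consisting of an auxiliary bundle $N$ and a spin structure on $T\oplus N$.
\end{enumerate}
The groupoids of elementary real pinor bundles and of elementary real Lipschitz structures are both equivalent to the product of this groupoid with that of principal $\R_{>0}$-bundles. All six groupoids have the same isomorphism classes.
\end{thm}

\begin{proof}
The group $\cL$ is the stabilizer in $\L$ of a density on $S_0$, and adapted frames can be rescaled so as to preserve densities. Restricting the proof of Theorem \ref{thm:equivalence} to such frames shows that (a) and (b) are equivalent. By Theorem \ref{thm:group}, both (b) and (c) are equivalent to the groupoid of $\Gamma$-structures.

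A $\Gamma$-structure $Q$ gives the auxiliary bundle $N=Q\times_\Gamma W$ and the spin structure $Q\times_\Gamma\Spin(U)$ on $T\oplus N$. Conversely, given a pair as in (d), consider the positively oriented frames of $T\oplus N$ which send $W$ to $N$, and which preserve the orientation of $W$ if $p-q\equiv_8 5$. They exist because $V\neq0$, and they form a principal $H$-bundle. Its preimage in the spin structure is a $\Gamma$-structure. These two operations, extension and reduction of the structure group, are mutually quasi-inverse.

Finally, $\L=\R_{>0}\times\cL$ and $\Ad_0$ is trivial on the first factor. So an $\L$-structure is the fiber product of a principal $\R_{>0}$-bundle with an $\cL$-structure. Every principal $\R_{>0}$-bundle is trivial, and the remaining claims follow from Theorem \ref{thm:equivalence}.
\end{proof}

\begin{remark}
Reference \cite{LS} also presents a $\Lambda$-structure in ``modified'' form, by adding a principal $\mu(\Lambda)$-bundle $E$ and a $\mu$-equivariant map $Q\to E$. Such a map identifies $E$ with $Q\times_\mu\mu(\Lambda)$, so forgetting it is an equivalence of groupoids, isomorphisms being allowed to act on $E$.
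\end{remark}

\begin{remark}
In \cite[Section 8]{LS}, the equivalence of (a) and (b) is stated without the density. In that form it holds for isomorphism classes but not for groupoids. For example, when $p-q\equiv_8 1$, an elementary real pinor bundle has automorphism group $C^\infty(M,\R^\times)$, whereas a spin structure has automorphism group $\{\pm1\}$. The existence statements of \cite{LS} are unaffected.
\end{remark}

\subsection{The obstructions}

Write $\w_k^\pm=\w_k(T_\pm)$ and $\w_1=\w_1(M)=\w_1^++\w_1^-$. Recall that $\sigma=(-1)^{(p-q)/2}$ for even $d$. Set $\alpha=-1$ for $p-q\equiv_8 3$ and $\alpha=+1$ for $p-q\equiv_8 7$.

\begin{thm}
\label{thm:obstruction}
Each of the following conditions implies the others:
\begin{enumerate}
\item[(a)] $(M,g)$ carries an elementary real pinor bundle.
\item[(b)] $(M,g)$ carries an elementary real Lipschitz structure.
\item[(c)] $(M,g)$ carries a $\Lambda$-structure, that is, an untwisted $\Pin$, a $\Spin^o$, an untwisted $\Pin^q$, a $\Spin$ or a $\Spin^q$ structure, according to Table \ref{table:main}.
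\item[(d)] $T\oplus N$ is spin for some auxiliary bundle $N$.
\item[(e)] The relevant one of the following conditions holds.
\begin{enumerate}
\item[1.] For $p-q\equiv_8 0,2$:
\[
\w_2^++\w_2^-+(\w_1^\sigma)^2+\w_1^+\w_1^-=0.
\]
\item[2.] For $p-q\equiv_8 3,7$: some principal $\O(2)$-bundle $E$ satisfies $\w_1(E)=\w_1$ and:
\begin{align*}
\w_2^++\w_2^-={}&\w_2(E)+\w_1(E)(p\w_1^++q\w_1^-)\\
&+\Big[\delta_{\alpha,-1}+\tfrac{p(p+1)}2+\tfrac{q(q+1)}2\Big]\w_1(E)^2.
\end{align*}
\item[3.] For $p-q\equiv_8 4,6$: some principal $\SO(3)$-bundle $E$ satisfies:
\[
\w_2^++\w_2^-+(\w_1^\sigma)^2+\w_1^+\w_1^-=\w_2(E).
\]
\item[4.] For $p-q\equiv_8 1$: $\w_1=0$ and $\w_2^++\w_2^-=0$.
\item[5.] For $p-q\equiv_8 5$: $\w_1=0$ and $\w_2^++\w_2^-=\w_2(E)$ for some principal $\SO(3)$-bundle $E$.
\end{enumerate}
\end{enumerate}
For even $d$, these conditions hold if and only if $(M,-\sigma g)$ carries a twisted $\Pin$ structure (when $p-q\equiv_8 0,2$) or a twisted $\Pin^q$ structure (when $p-q\equiv_8 4,6$). Here ``twisted'' means that the group $\Pin(V,-\sigma h)\cdot\Spin(W)$ acts on $V$ through $\tAd_V$.
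\end{thm}

\begin{proof}
Theorem \ref{thm:groupoids} shows that (a)--(d) are equivalent, and Proposition \ref{prop:twisted} gives the last assertion. Let $\varepsilon$ be the sign of the metric of $W$, chosen arbitrarily if $W=0$. By Proposition \ref{prop:spin} and the Whitney formula for $T_\varepsilon\oplus N$, the bundle $T\oplus N$ is spin if and only if:
\begin{equation}
\label{eq:master}
\w_1(N)=\w_1\qquad\text{and}\qquad \w_2^++\w_2^-+\w_1^\varepsilon\w_1=\w_2(N).
\end{equation}
Every real vector bundle admits a definite metric of either sign, so it remains only to rewrite \eqref{eq:master}. Notice that $\w_1^\sigma\w_1=(\w_1^\sigma)^2+\w_1^+\w_1^-$.

1. Here $\varepsilon=\sigma$ and $N$ is a line bundle. The first equation is solved by $N=\det T$, and $\w_2(N)=0$.

2. Here $\varepsilon=\alpha$, and we take for $E$ the frame bundle of $N$. Since $q\equiv_4 p+1$, we have $p\w_1^++q\w_1^-=p\w_1+\w_1^-$ and $\frac{p(p+1)}2+\frac{q(q+1)}2\equiv_2(p+1)^2\equiv_2 p+1$. So the terms following $\w_2(E)$ in the statement add up to $\w_1^-\w_1+(1+\delta_{\alpha,-1})\w_1^2=\w_1^\alpha\w_1$.

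3. Here $\varepsilon=-\sigma$. The rank three bundles with $\w_1(N)=\w_1$ are those of the form $N=E\otimes\det T$ with $E$ orientable of rank three. For them $\w_2(N)=\w_2(E)+\w_1^2$, and we have $\w_1^{-\sigma}\w_1+\w_1^2=\w_1^\sigma\w_1$.

4 and 5. Here $N$ is zero or oriented of rank three, so the first equation reads $\w_1=0$ and the second reads $\w_2^++\w_2^-=\w_2(N)$.
\end{proof}

Taking $(p,q)=(10,1)$, where $W=0$ and $T_-$ has rank one, gives the statement which \cite{LS} applies to eleven-dimensional supergravity.

\begin{cor}
A manifold of signature $(10,1)$ carries a bundle of irreducible real Clifford modules if and only if it admits a spin structure, that is, if and only if $\w_1=0$ and $\w_2^+=0$.
\end{cor}

\section{Relation to earlier work}
\label{sec:relation}

The classification proved here is that of Lazaroiu and Shahbazi \cite{LS,LS2}. Lipschitz structures were introduced, for complex modules, by Friedrich and Trautman \cite{FT}, and $\Spin^q$ structures were studied by Nagase \cite{Nagase}. The functors of Theorem \ref{thm:equivalence} and the isomorphism of Proposition \ref{prop:twisted} are the ones used in \cite{LS}. To the former we add only the standard averaging argument for local triviality. The cocycle computation in Proposition \ref{prop:spin} is also standard. The simplification lies in Proposition \ref{prop:model} and in the reduction of all five obstruction problems to \eqref{eq:master}.

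The closest recent result is due to Aretz \cite{Aretz}, following the work of Chen \cite{Chen} on oriented Riemannian manifolds. Aretz shows that a Euclidean bundle of rank $n$ carries a bundle of irreducible ungraded Clifford modules exactly when it has an $H(1-n)$-structure, where the $H(s)$ are the groups in the tenfold way of Freed and Hopkins \cite{FH}. For $q=0$, these are our groups $\Gamma$. He deduces this from a general theory of bimodule bundles, built on graded Morita equivalence, fermionic groups and super division algebras. The present argument replaces that theory by the sign rule \eqref{eq:monomials} in one ungraded matrix algebra, and it covers indefinite signatures. Determining an automorphism group from its kernel and its image in $\O(V)$, as in Theorem \ref{thm:group}, is a classical device which Aretz also uses.

The auxiliary space has several precedents. The algebras $\Cl(W)$ with $\dim W\leq3$ are among the graded division algebras of Wall \cite{Wall}, from which the groups of \cite{FH} are built. They also appear in \cite[Section 5]{LS} as pseudocentralizers, where they are an outcome of the case analysis. Here $W$ is chosen first, and the irreducible module is constructed from it. Describing a generalized spin structure as a spin structure on a direct sum is a familiar idea; see \cite{KT} for pin structures and \cite{ADKPSS} for other cases. In particular, \cite{LS2} embeds $\Spin^o$ in larger pin and spin groups and obtains $\Spin^o$ structures on certain codimension two submanifolds of spin manifolds.

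\end{document}
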